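\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Id}{\mathbf{I}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\HH}{\text{HH}}
\newcommand{\ETI}{\text{ETI}}
\newcommand{\ETIANT}{\text{ETI-ANT}}

\title{On the direction and size of anticipation bias in\\ stepped wedge cluster randomized trials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\renewcommand{\abstractname}{Summary}
\begin{abstract}
Clusters in a stepped wedge trial may respond to an intervention before they receive it. Wang et al.\ computed the resulting bias under equal allocation and exchangeable correlation. For the exposure time indicator (ETI) estimator, their formula covers trials with three periods. We allow any number of periods, any allocation, and a class of correlation structures that includes discrete time decay. Suppose that an anticipation effect $\gamma$ in the period before adoption is ignored. We prove that the constant-effect estimator and all ETI estimators move in the direction opposite to $\gamma$. The first moves by less than $3|\gamma|/2$. At exposure time $s$, the ETI estimator moves by at most $(1+\rho_1+\cdots+\rho_s)|\gamma|$, where $\rho_t$ is the exchangeable or decaying lag-$t$ correlation, provided that half of the clusters cross over by the middle of the trial. Both bounds are sharp. Under exchangeability the second bound holds for every allocation up to an absolute constant. For the standard design we also obtain the exact ETI bias for any number of periods, its shape and limit, and its direction under anticipation of any order.
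\end{abstract}

\section{Introduction}

A stepped wedge cluster randomized trial (SW-CRT) moves clusters from control to intervention at randomized times. The usual analysis fits the linear mixed model of Hussey and Hughes \cite{HH} (HH), which has period effects and one treatment effect. Kenny et al.\ \cite{Kenny22} showed that this analysis can be badly biased when the effect changes with time since adoption. They recommended the exposure time indicator (ETI) model, which has one effect for each exposure time. Later work has treated testing and variance calculation for that model \cite{Maleyeff}, effects that vary with calendar time \cite{Lee}, and the amount of heterogeneity that an HH analysis can tolerate \cite{Halkiewicz}.

Both models assume that outcomes are unaffected before adoption. Wang et al.\ \cite{Wang} studied what happens when there is an anticipation effect $\gamma$ in the last control period. They considered $Q$ equally sized sequences and a common correlation $\phi$ between the period means of a cluster. Their Theorems 1 and 2 show that anticipation shifts the HH estimator by
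\begin{equation}\label{eq:wangHH}
-\frac{6(1+\phi Q)}{(Q+1)(2+\phi Q)}\,\gamma .
\end{equation}
Their Theorems 3 and 4 show that, for $Q=2$, the ETI estimator at exposure time $s$ has bias
\begin{equation}\label{eq:wangETI}
-(1+s\phi)\gamma,\qquad s=1,2.
\end{equation}
Longer trials were examined numerically, and other correlation structures were left for future work. Kenny et al.\ \cite{Kenny25} likewise give explicit ETI estimators for two sequences and note the difficulty of analyzing three or more. In econometrics, it is known that event study coefficients can be contaminated by effects at other event times \cite{SunAbraham}, and there are bounds and sensitivity analyses for difference-in-differences under anticipation \cite{Gong,Fenaroli}. We know of no earlier result that gives the sign of the ETI anticipation bias, or a sharp bound on it, for a general stepped wedge design.

In this article, we determine the sign of both biases for every $Q$, every allocation, and a broad class of stationary correlations. We then show that the three-period trial describes the worst case. The HH bias never reaches the value that \eqref{eq:wangHH} approaches at $Q=2$ as $\phi\to1$. Formula \eqref{eq:wangETI}, continued to all $s$, is the sharp bound on the ETI bias over all designs in which half of the clusters cross over by the middle of the trial. It has a sharp counterpart under decaying correlation, and it gives the correct worst-case order over all designs. Finally, we solve the ETI normal equations of the standard design for every $Q$.

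Section \ref{sec:setup} introduces the models. Section \ref{sec:results} states the results, Section \ref{sec:num} compares them with published simulations, and Section \ref{sec:end} describes what remains open. Proofs are in the Appendix.

\section{Setting, estimands, and working models}\label{sec:setup}

\subsection{Design and estimands}

We consider a complete SW-CRT with $Q\ge2$ sequences, $J=Q+1$ periods, and equal cluster-period sizes. Sequence $q$ is treated from period $q+1$ onward, and we call $k=q-1$ its \emph{delay}. Let $p_k$ be the fraction of clusters with delay $k$, with $p_k=0$ outside $\{0,\ldots,Q-1\}$. We assume only that $0<p_0<1$, which is needed to identify the effects at all $Q$ exposure times. Other sequences may be empty. The \emph{standard} design has $p_k=1/Q$. The fraction of clusters that reach exposure time $t$ is
\[
F_t=\sum_{k\le Q-t}p_k .
\]

For a cluster $i$ in sequence $q$, the mean outcome in period $j$ satisfies
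\begin{equation}\label{eq:true}
\bbE(\overline Y_{ij})=\beta_j+\gamma\,1(j=q)+\delta(j-q)\,1(j>q).
\end{equation}
This is the ETI-ANT model of \cite{Wang}. Their HH-ANT model is the case $\delta(s)\equiv\delta$. The estimands are the effects $\delta(1),\ldots,\delta(Q)$ and their mean $\Delta$, the time-averaged treatment effect.

\subsection{Working models}

The ETI working model omits $\gamma$ from \eqref{eq:true}. The HH working model also takes $\delta(s)$ to be constant. Both are fitted to the cluster-period means by generalized least squares, with a positive definite working correlation matrix $V=(\rho_{|j-j'|})$, where $\rho_0=1$. As in \cite{Kenny22,Wang}, we hold $V$ fixed. It need not be the true correlation matrix.

Let $a_1,\ldots,a_Q$ solve $\sum_{m=1}^Qa_m\rho_{|i-m|}=\rho_i$ for $i=1,\ldots,Q$. These are the coefficients, indexed by lag, for predicting the last period mean of a cluster from its earlier ones. We use two conditions:
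\begin{itemize}
\item[(M)] \emph{Monotone prediction:} $a_1\ge a_2\ge\cdots\ge a_Q\ge0$.
\item[(D)] \emph{Geometric decay:} $\rho_t=\phi r^{t-1}$ for $t\ge1$, where $0\le\phi\le r\le1$ and $\phi<1$.
\end{itemize}
We call the case $r=1$ of (D) \emph{exchangeable}. It covers the random intercept model \cite{HH} and the nested exchangeable and closed-cohort models of \cite{Hooper}. The case $r<1$ covers discrete time decay \cite{Kasza}.

\begin{lemma}\label{lem:DM}
Condition (D) implies condition (M).
\end{lemma}

\subsection{Bias weights}

Vectors in $\mathbb{R}^J$ are indexed by $0,\ldots,Q$, and entries with other indices are zero. The unit vectors are $e_t$, the vector of ones is $\one$, and $S$ is the shift $(Sx)_t=x_{t-1}$. Inequalities between vectors are entrywise. A cluster with delay $k$ has mean vector $\beta+S^k\theta$, where $\theta=(\gamma,\delta(1),\ldots,\delta(Q))'$. For a symmetric matrix $W$, put
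\begin{equation}\label{eq:form}
\cE_W(x,y)=\sum_kp_k(S^kx)'W(S^ky-\bar y)=\sum_{k<l}p_kp_l\{(S^k-S^l)x\}'W\{(S^k-S^l)y\},
\end{equation}
where $\bar y=\sum_kp_kS^ky$. This form is positive definite whenever $W$ is, because $p_0p_l>0$ for some $l\ge1$ and $\Id-S^l$ is invertible.

The estimators are linear, so their expectations are obtained by fitting the working model to the true means. Once the period effects are eliminated, the fit minimizes $\cE_{V^{-1}}(\theta-\tilde\theta,\theta-\tilde\theta)$ over the vectors $\tilde\theta$ that the working model allows. Hence
\begin{equation}\label{eq:bias}
\bbE(\widehat\delta^{\HH})=\bbE_0(\widehat\delta^{\HH})-\omega\gamma,\qquad
\bbE\{\widehat\delta^{\ETI}(s)\}=\delta(s)-w_s\gamma .
\end{equation}
Here $\bbE_0$ is the expectation when $\gamma=0$, so that $\bbE_0(\widehat\delta^{\HH})=\delta$ for a constant effect, and
\begin{equation}\label{eq:weights}
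\omega=-\frac{\cE_{V^{-1}}(S\one,e_0)}{\cE_{V^{-1}}(S\one,S\one)},\qquad
w=\arg\min\{\cE_{V^{-1}}(x,x):x_0=1\}.
\end{equation}

\section{Behaviors of the estimators when anticipation is ignored}\label{sec:results}

\subsection{Working Model: HH}

We first extend \eqref{eq:wangHH} to arbitrary allocations and correlations.

\begin{theorem}\label{thm:HH}
Under (M), every allocation has $0<\omega<3/2$. Under exchangeability, with $c=\phi/(1+\phi Q)$,
\[
\omega=\frac{\sum_{k<l}p_kp_l}{\sum_{k<l}p_kp_l\,(l-k)\{1-c(l-k)\}} .
\]
\end{theorem}

For the standard design this recovers \eqref{eq:wangHH}. That formula also shows that neither constant can be improved: $\omega\to0$ as $Q\to\infty$, and $\omega\to3/2$ as $\phi\to1$ with $Q=2$.

\subsection{Working Model: ETI}

\subsubsection{Direction of the bias}

The ETI weights solve $Q$ coupled equations, and the estimators give both positive and negative weights to control cells. The sign of the bias is nevertheless always the same.

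\begin{theorem}\label{thm:sign}
Under (M), every allocation has $w_s\ge a_1^s\ge0$ for $s=1,\ldots,Q$. In particular, all $w_s$ are positive if $V\ne\Id$.
\end{theorem}

Thus a positive anticipation effect lowers the whole estimated effect curve, and the biases cannot cancel in $\widehat\Delta$. Some condition on $V$ is needed. If only the first and last sequences are used, the argument for Theorem \ref{thm:size}(b) below gives $w_s=\rho_s$ for $s\le Q-2$, so a negative correlation reverses the sign. The same design attains the lower bound $a_1^s$ at these exposure times when $\rho_t=r^t$.

\subsubsection{Size of the bias}

Write $R_s=1+\rho_1+\cdots+\rho_s$. Under exchangeability, $R_s=1+s\phi$.

\begin{theorem}\label{thm:size}
Suppose that (D) holds, and let $1\le s\le Q$.
\begin{enumerate}
\item[(a)] Put $t_s=\min\{s,\lfloor(Q-1)/2\rfloor\}$ and $f=\min\{F_{t_s},1/2\}$. For every allocation,
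\[
w_s\le\frac{R_s}{2\sqrt{f(1-f)}} .
\]
In particular, $w_s\le R_s$ if at least half of the clusters reach exposure time $s$. If at least half of the clusters lie in sequences $q\le Q/2+2$, then $w_s\le R_s$ for all $s$.
\item[(b)] If only the first two sequences are used, then $w_s=R_s$ for all $s$.
\item[(c)] Under exchangeability, $w_s\le20(1+s\phi)$ for every allocation.
\end{enumerate}
\end{theorem}

The last condition in (a) holds for the standard design, for every allocation that is symmetric in time, and for every allocation when $Q\le4$. For such designs, the bias lies between $0$ and $-R_s\gamma$. Part (b) shows that $R_s$ is optimal for each $Q$, $s$, $\phi$ and $r$. By continuity, it remains optimal when all sequences must be used. Formula \eqref{eq:wangETI} is the case $Q=2$, $r=1$ of (b).

The correlation structure matters in long trials. The worst-case bias grows linearly in $s$ when $r=1$ and $\phi>0$, whereas $R_s\le1+\phi/(1-r)$ when $r<1$.

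\subsubsection{Exact bias in the standard design}

Put $c=\phi/(1+\phi Q)$ and $\lambda=c+1/Q$. Let $G$ and $H$ be the solutions of
\begin{equation}\label{eq:rec}
U_{n+1}=(2-\lambda/n)U_n-U_{n-1}
\end{equation}
with $(G_0,G_1)=(0,1)$ and $(H_0,H_1)=(1,1)$. The first is a Laguerre polynomial:
\begin{equation}\label{eq:laguerre}
G_n=L^{(1)}_{n-1}(\lambda)=\sum_{i=0}^{n-1}\binom{n}{i+1}\frac{(-\lambda)^i}{i!}.
\end{equation}
For a sequence $U$, let $\Gamma(U)=U_{Q+1}-U_Q+(c/Q)\sum_{m=1}^QU_m$.

\begin{theorem}\label{thm:exact}
Consider the standard design under exchangeability, and write $n=Q+1-s$.
\begin{enumerate}
\item[(a)] We have $\Gamma(G)\ne0$ and
\[
w_s=\frac1{Qn}\left\{\frac{1+\Gamma(H)}{\Gamma(G)}\,G_n-H_n\right\}.
\]
\item[(b)] The sequence $w_1,\ldots,w_Q$ is nondecreasing up to its maximum and nonincreasing afterward. It is nondecreasing throughout if and only if $\lambda Qw_Q\ge1$.
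\item[(c)] Fix $\phi\in(0,1)$. For all large $Q$ we have $w_Q<w_{Q-1}$. With $\mathsf J_0$ and $\mathsf J_2$ denoting Bessel functions,
\[
\lim_{Q\to\infty}\sum_{s=1}^Qw_s=\frac{1-\mathsf J_0(2\sqrt2)}{2\mathsf J_0(2\sqrt2)+\mathsf J_2(2\sqrt2)}\approx13.84 .
\]
\item[(d)] Suppose instead that there is an anticipation effect $\gamma_\ell$ in the $\ell$th period before adoption, where $\gamma_1\ge\cdots\ge\gamma_Q\ge0$. Then
\[
\bbE\{\widehat\delta^{\ETI}(s)\}\le\delta(s)-\gamma_1\min(w_s,1).
\]
\end{enumerate}
\end{theorem}

Wang et al.\ found that the bias grows with exposure time for $J=3$, and observed the same for $J=8$. Part (c) shows that this pattern fails in long trials. It also shows that the bias of $\widehat\Delta^{\ETI}$ is asymptotically $-13.84\gamma/Q$, about $2.3$ times the HH bias $-6\gamma/Q$ from \eqref{eq:wangHH}. Part (d) includes a constant anticipation effect of any order, which \cite{Wang} treats for the HH estimator only.

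\section{A numerical illustration}\label{sec:num}

The simulations in \cite{Wang} use the standard design with $Q=8$, $\phi\approx0.665$ and $\gamma=0.04$. Theorem \ref{thm:exact}(a) gives the following weights.
\begin{center}
\begin{tabular}{ccccccccc}
\toprule
$s$&1&2&3&4&5&6&7&8\\
\midrule
$w_s$&0.63&0.75&0.87&1.01&1.15&1.30&1.45&1.57\\
\bottomrule
\end{tabular}
\end{center}
Their mean is $1.092$, so the predicted bias of $\widehat\Delta^{\ETI}$ is $-0.0437$. Simulation Studies III and IV of \cite{Wang} report average estimates of $0.1206$ without anticipation and $0.0768$ with it, a change of $-0.0438$.

\section{Concluding Remarks}\label{sec:end}

Our results allow a sensitivity analysis without simulation. When the sharp form of Theorem \ref{thm:size}(a) applies and $0\le\gamma\le\gamma_{\max}$, the effect $\delta(s)$ exceeds the mean of its ETI estimator by an amount between $0$ and $R_s\gamma_{\max}$. The weights are also meaningful when $V$ is estimated. If the ETI and ETI-ANT models are fitted with the same $V$, the least squares calculation behind \eqref{eq:bias} gives $\widehat\delta^{\ETI}(s)=\widehat\delta^{\ETIANT}(s)-w_s\widehat\gamma^{\ETIANT}$ in every sample.

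Several questions remain. First, we conjecture that $w_s\le R_s$ holds under (D) for every allocation. We have not proved this when most clusters lie in sequences $q>Q/2+2$ and fewer than half reach exposure time $s$. In that case we have only the factors in Theorem \ref{thm:size}(a) and (c). Second, we treat higher-order anticipation only in the standard design under exchangeability. Finally, the proofs use equal cluster-period sizes and a linear model, so unequal sizes and nonlinear links need separate study.

\appendix
\section{Proofs}

\subsection{Preliminaries}

Call a positive definite symmetric bilinear form $\cG$ \emph{Stieltjes} if $\cG(e_s,e_t)\le0$ for $s\ne t$. Such forms obey the classical comparison principle for M-matrices \cite{BP}: for any index set $T$,
\begin{equation}\label{eq:comp}
y_t\ge0\ \ (t\notin T)\quad\text{and}\quad\cG(y,e_t)\ge0\ \ (t\in T)\qquad\Longrightarrow\qquad y\ge0 .
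\end{equation}
Indeed, the positive and negative parts of $y$ satisfy $\cG(y^-,y^-)=\cG(y^+,y^-)-\cG(y,y^-)\le0$. The form $\cE_{\Id}$ is Stieltjes, since $\cE_{\Id}(e_s,e_t)=-\sum_{j=0}^Qp_{j-s}p_{j-t}$ for $s\ne t$.

A polynomial $L$ in $S$ commutes with $S$, so
\begin{equation}\label{eq:commute}
\cE_{L'WL}(x,y)=\cE_W(Lx,Ly).
\end{equation}

We use two standard facts about a positive definite symmetric Toeplitz matrix $V$. First, the polynomial $1-\sum_ma_mz^m$ has no zero in $|z|\le1$ \cite{BD}, so $\sigma:=1-\sum_ma_m>0$. Second, the Gohberg--Semencul formula \cite{GS} states that, with $v=1-\sum_ma_m\rho_m>0$,
\begin{equation}\label{eq:GS}
vV^{-1}=A'A-B'B,\qquad A=\Id-\sum_{m=1}^Qa_mS^m,\qquad B=\sum_{m=1}^Qa_{Q+1-m}S^m .
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:DM}]
If $\phi=0$ or $\phi=r$, then $a=(\phi,0,\ldots,0)$. Otherwise let $\tau=\phi/r\in(0,1)$. The $i$th prediction equation is $(1-\tau)a_i+\tau\sum_ma_mr^{|i-m|}=\tau r^i$. Subtracting $r$ times this equation from the next one gives
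\[
(1-\tau)(ra_i-a_{i+1})=\tau(1-r^2)\sum_{m>i}a_mr^{m-i-1},\qquad 1\le i<Q .
\]
By backward induction, all $a_i$ have the sign of $a_Q$ and $|a_i|\ge|a_{i+1}|$. The first prediction equation forces this sign to be positive.
\end{proof}

\subsection{Proof of Theorem \ref{thm:HH}}

Let $W=vV^{-1}$. For $d\ge1$, formula \eqref{eq:GS} gives
\[
W_{i,i+d}=-a_d+\sum_{m=1}^{Q-i-d}(a_ma_{m+d}-a_{Q+1-m-d}\,a_{Q+1-m}).
\]
The sum compares the first and last $Q-i-d$ terms of the nonincreasing sequence $(a_ma_{m+d})_{m\le Q-d}$. It is therefore nonnegative, and it is at most $a_d\sum_ma_m\le a_d$. Hence $-a_d\le W_{i,i+d}\le0$. Also $A\one=B'\one+\sigma\one$ and $A'\one=B\one+\sigma\one$, so $W\one=\sigma(A'+B')\one$ has positive entries.

Fix $0\le k<l\le Q-1$. Put $d=l-k$, and let $y=(S^k-S^l)S\one$, the indicator of $T=\{k+1,\ldots,l\}$. By \eqref{eq:form} and \eqref{eq:weights},
\[
\omega=\frac{\sum_{k<l}p_kp_lN_{kl}}{\sum_{k<l}p_kp_lD_{kl}},\qquad N_{kl}=(Wy)_l-(Wy)_k,\qquad D_{kl}=y'Wy .
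\]
For $j\in T$ we have $(Wy)_j=(W\one)_j-\sum_{i\notin T}W_{ji}>-W_{jk}\ge0$, whereas $(Wy)_k\le0$. Thus $N_{kl}>0$ and
\[
D_{kl}\ge(Wy)_l-\sum_{j\in T\setminus\{l\}}W_{jk}=N_{kl}+W_{kl}\ge N_{kl}-a_d .
\]
To obtain $\omega<3/2$, it remains to show that $D_{kl}>2a_d$.

Write $y=S^{k+1}x$, where $x$ is the indicator of $\{0,\ldots,d-1\}$. By \eqref{eq:GS},
\[
D_{kl}=\sum_{j=0}^{Q-k-1}\{(Ax)_j^2-(Bx)_j^2\},\qquad\text{where } Q-k-1\ge d .
\]
The term $j=0$ equals one. For $1\le j<d$, we have $(Bx)_j=b_j$ and $(Ax)_j=\sigma+b_{Q-j}$, where $b_j=\sum_{m>Q-j}a_m$ is nondecreasing. These terms sum to at least $\sum_{j=1}^{d-1}(b_{Q-d+j}^2-b_j^2)\ge0$. For $j\ge d$, we have $(Ax)_j=-\mu_j$ and $(Bx)_j=\mu_{Q+d-j}$, where $\mu_j=a_{j-d+1}+\cdots+a_j$ is nonincreasing. These terms sum to
\[
\mu_d^2-\mu_Q^2+\sum_{j=d+1}^{Q-k-1}(\mu_j^2-\mu_{j+k}^2)\ge\mu_d^2-\mu_Q^2\ge0 .
\]
If $d\ge2$, it follows that $D_{kl}\ge1>a_1+a_2\ge2a_d$. If $d=1$, then $D_{kl}\ge1+a_1^2-a_Q^2>2a_1$, because $a_Q<1-a_1$.

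Under exchangeability we may rescale $W$ to $\Id-c\one\one'$. Then $N_{kl}=1$ and $D_{kl}=d(1-cd)$, which gives the stated formula. \qed

\subsection{Proof of Theorem \ref{thm:sign}}

Put $x=Aw$ and $\Sigma=BA^{-1}$. By \eqref{eq:commute} and \eqref{eq:GS}, the vector $x$ minimizes the positive definite form
\[
\cG(x,x)=\cE_{\Id}(x,x)-\cE_{\Id}(\Sigma x,\Sigma x)
\]
subject to $x_0=1$. Hence $\cG(x,e_t)=0$ for $t\ge1$.

The matrix $A^{-1}=\sum_{i\ge0}(\sum_ma_mS^m)^i$ is a nonnegative combination of powers of $S$. By (M), the vector $Be_0=(0,a_Q,\ldots,a_1)'$ is nonnegative and nondecreasing, and $S$ preserves this property. So $\Sigma e_t=S^tA^{-1}Be_0$ is nonnegative and nondecreasing. It follows that $(S^k-S^l)\Sigma e_t\ge0$ for $k<l$, and \eqref{eq:form} gives $\cE_{\Id}(\Sigma e_s,\Sigma e_t)\ge0$.

Thus $\cG$ is Stieltjes, and $x\ge0$ by \eqref{eq:comp}. Therefore $w_s=(A^{-1}x)_s\ge(A^{-1}e_0)_s\ge a_1^s$. Under (M), $a_1=0$ forces $V=\Id$. \qed

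\subsection{Proof of Theorem \ref{thm:size}(a) and (b)}

For (b), the form to be minimized is $p_0p_1\,y'V^{-1}y$, where $y=(\Id-S)w$ and $y_0=1$. The minimizer is $y=Ve_0=(\rho_0,\ldots,\rho_Q)'$, so $w_s=R_s$. We prove (a) in six steps, writing $\Lambda=1/\{2\sqrt{f(1-f)}\}\ge1$.

\paragraph{Step 1: Reduction to a rank-one correction.}
We use the usual ARMA(1,1) factorization. There exist $\vartheta\in[0,r]$ and $\varepsilon\in[0,1)$ such that
\begin{equation}\label{eq:factor}
LVL'=(1-\varepsilon)\Id+\varepsilon uu',\qquad L=(\Id-rS)(\Id-\vartheta S)^{-1},\qquad u=(1,\vartheta,\ldots,\vartheta^Q)' .
\end{equation}
For $r=1$, take $\vartheta=1$ and $\varepsilon=\phi$. For $r<1$, the function $(r-\phi)(1+\vartheta^2)-\vartheta(1+r^2-2r\phi)$ equals $r-\phi\ge0$ at $\vartheta=0$ and $-\phi(1-r^2)\le0$ at $\vartheta=r$. Choose a zero $\vartheta\in[0,r]$, and define $\varepsilon$ by $(1-\varepsilon)(1+\vartheta^2)=1+r^2-2r\phi$. Then
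\[
(1-\varepsilon)\vartheta=r-\phi,\qquad(1-\varepsilon)\{1-r^2+(r-\vartheta)^2\}=1-r^2,
\]
so $0\le\varepsilon<1$. The matrices $(\Id-rS)V(\Id-rS)'$ and $(1-\varepsilon)(\Id-\vartheta S)(\Id-\vartheta S)'+\varepsilon e_0e_0'$ are equal. Both are tridiagonal, with first diagonal entry $1$, other diagonal entries $1+r^2-2r\phi$, and adjacent entries $\phi-r$. Since $(\Id-\vartheta S)u=e_0$, this proves \eqref{eq:factor}.

Put $c=\varepsilon/\{1+\varepsilon(u'u-1)\}$, which agrees with the earlier $c$ when $r=1$. Then $cu'u<1$ and $(1-\varepsilon)V^{-1}=L'(\Id-cuu')L$. Let
\[
\cC=\cE_{uu'},\qquad\cG=\cE_{\Id}-c\,\cC,\qquad x=Lw .
\]
By \eqref{eq:commute}, $x_0=1$ and $\cG(x,e_t)=0$ for $t\ge1$. The form $\cG$ is Stieltjes, because $u'(S^k-S^l)e_t\ge0$ for $k<l$.

Let $g=LVe_0$. Since $L'e_0=e_0$, we have $g=(1-\varepsilon)e_0+\varepsilon u$, which is nonnegative and nonincreasing. Put $x^*_t=g_0+\cdots+g_t$, so that $(L^{-1}x^*)_s=R_s$. The matrix $L^{-1}=\Id+(r-\vartheta)\sum_{m\ge1}r^{m-1}S^m$ is nonnegative and lower triangular. It is therefore enough to prove that
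\begin{equation}\label{eq:goal}
x_t\le\Lambda x^*_t\qquad(0\le t\le s).
\end{equation}

\paragraph{Step 2: An orthogonal basis.}
This step is a finite version of the ladder-height decomposition of a random walk \cite{Feller}. Let $h^t$ minimize $\cE_{\Id}(h,h)$ subject to $h_t=1$ and $h_i=0$ for $i<t$, and let $\kappa_t>0$ be the minimum. Then $\cE_{\Id}(h^t,e_i)=0$ for $i>t$ and $\cE_{\Id}(h^t,e_t)=\kappa_t$. So $h^0,\ldots,h^Q$ is an orthogonal basis for $\cE_{\Id}$, and $h^t\ge0$ by \eqref{eq:comp}.

Fix $t$, write $h=h^t$, and put $\nu_m=\sum_{j=0}^Qp_{j-t+m}\bar h_j$ for $m\ge1$. By \eqref{eq:form}, $\cE_{\Id}(h,e_{t-m})=-\nu_m$ for $m\le t$. Also
\[
\kappa_t=\cE_{\Id}(h,e_t+\cdots+e_Q)=\sum_{j=0}^Q\bar h_j\sum_{k>j-t}p_k=\sum_{m\ge1}\nu_m .
\]
These identities and the bound $\bar h_j\ge p_{j-t}$ give, for every vector $y$,
\begin{equation}\label{eq:ladder}
\cE_{\Id}(h^t,y)=\sum_{m\ge1}\nu_m(y_t-y_{t-m}),\qquad\text{with}\quad\nu_m\ge\sum_{k\le Q-t}p_kp_{k+m}.
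\end{equation}

\paragraph{Step 3: Bounding the rank-one term.}
Write $\|y\|=\cC(y,y)^{1/2}$, which is a seminorm. The matrix $K=(\vartheta^{|i-j|})$ is positive semidefinite with unit diagonal. If $y_i=0$ for $i<t$, then $u'y=\vartheta^te_t'Ky$, so $(u'y)^2\le\vartheta^{2t}y'Ky$ by the Cauchy--Schwarz inequality. Apply this to each $(S^k-S^l)h^t$ to get
\[
\|h^t\|^2\le\vartheta^{2t}\cE_K(h^t,h^t)=\vartheta^{2t}\Big\{\kappa_t+2\sum_{m\ge1}\vartheta^m\cE_{\Id}(h^t,S^mh^t)\Big\}=\vartheta^{2t}\kappa_t .
\]
The last equality holds because $S^mh^t$ is supported on indices above $t$.

Expand $x=h^0+\sum_{t\ge1}z_th^t$. For $t\ge1$ we have $\kappa_tz_t=\cE_{\Id}(h^t,x)=c\,\cC(h^t,x)$, so $\kappa_t|z_t|\le c\vartheta^t\sqrt{\kappa_t}\,\|x\|$. The triangle inequality now gives $\|x\|\le\sqrt{\kappa_0}+c(u'u-1)\|x\|$, whence $c\|x\|\le\varepsilon\sqrt{\kappa_0}$. Therefore
\begin{equation}\label{eq:source}
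\cE_{\Id}(h^t,x)\le g_t\sqrt{\kappa_0\kappa_t}\qquad(t\ge1).
\end{equation}

\paragraph{Step 4: Comparing $\kappa_0$ with $\kappa_t$.}
Let $1\le t\le t_s$, so that $F_t\ge f$. Put $\psi=e_0+\cdots+e_{t-1}$. The vector $h^t+\psi$ is admissible in the definition of $\kappa_0$, so
\[
\kappa_0\le\kappa_t-2\sum_{m\le t}\nu_m+\cE_{\Id}(\psi,\psi).
\]
The vector $S^l\psi$ is a block of $t$ ones, of which $\eta_l=(l+t-1-Q)_+$ are lost beyond index $Q$. Let $0\le k<l\le Q-1$.
\begin{itemize}
\item If $k\le Q-t$, then $\eta_l\le\min(l-k-1,t)$, and $(S^k-S^l)\psi$ has squared Euclidean length $2\min(l-k,t)-\eta_l$.
\item If $k>Q-t$, the squared length is $l-k\le\eta_l$.
\end{itemize}
Put $X=\sum_lp_l\eta_l$ and $Z=\sum_m\nu_m\min(m-1,t)$. Note that $\eta_l>0$ implies $l>Q-t$. By \eqref{eq:form} and the lower bound in \eqref{eq:ladder},
\[
\cE_{\Id}(\psi,\psi)\le2\sum_m\nu_m\min(m,t)-F_tX+(1-F_t)X,\qquad Z\ge F_tX\ge fX .
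\]
Since $\min(m,t)-1(m\le t)=\min(m-1,t)$ and $f\le1/2$, we obtain
\[
\kappa_0\le\kappa_t+2Z+(1-2f)X\le\kappa_t+Z/f .
\]
Hence $4f(1-f)\kappa_0\kappa_t\le4\{(1-f)\kappa_t\}(f\kappa_t+Z)\le(\kappa_t+Z)^2$. In other words,
\begin{equation}\label{eq:kappa}
\sqrt{\kappa_0\kappa_t}\le\Lambda\sum_m\nu_m\min(m,t+1).
\end{equation}

\paragraph{Step 5: Short exposure times.}
Since $g$ is nonincreasing, $x^*_t-x^*_{t-m}\ge g_t\min(m,t+1)$. Let $y=\Lambda x^*-x$. By \eqref{eq:ladder}--\eqref{eq:kappa}, $\cE_{\Id}(h^t,y)\ge0$ for $1\le t\le t_s$. That is, $\kappa_ty_t\ge\sum_m\nu_my_{t-m}$. As $y_0=\Lambda-1\ge0$, induction gives $y_t\ge0$ for $t\le t_s$. This proves \eqref{eq:goal} when $s<Q/2$.

\paragraph{Step 6: Long exposure times.}
If $s\ge Q/2$, Step 5 gives $y_t\ge0$ for all $t<Q/2$. By \eqref{eq:comp}, it suffices to show that $\cG(x^*,e_t)\ge0$ for $t\ge Q/2$. In \eqref{eq:form}, the pair $k<l$ contributes $p_kp_l(\xi_{k+t}-\xi_{l+t})$, where
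\[
\xi=(\Id-cuu')(S^k-S^l)x^*=\sum_{i=k}^{l-1}(\Id-cuu')S^ig .
\]
We have $0\le cu'S^ig\le cu'g=\varepsilon$. For $i\le j\le Q$, entry $j$ of the $i$th summand is
\[
(1-\varepsilon)1(j=i)+\vartheta^{j-i}(\varepsilon-\vartheta^icu'S^ig),
\]
which is nonnegative and nonincreasing in $j$. So the contribution is nonnegative if $k+t\ge l-1$.

If $k+t<l-1$, then $l+t>2t\ge Q$. Thus $\xi_{l+t}=0$, while $\xi_{k+t}\ge x^*_t-c\vartheta^tu'x^*$. The probability vector $u/(u'\one)$ is nonincreasing, so its mean index is at most $Q/2\le t$. The sequence $x^*$ is concave and nondecreasing, and $u$ is convex and nonincreasing. Jensen's inequality, applied to their linear interpolations, gives
\[
u'x^*\le(u'\one)\,x^*_t,\qquad u'u\ge(u'\one)\,\vartheta^t .
\]
Therefore $c\vartheta^tu'x^*\le c(u'u)x^*_t\le x^*_t$, and $\xi_{k+t}\ge0$. This completes the proof of \eqref{eq:goal}. \qed

\subsection{Proof of Theorem \ref{thm:size}(c)}

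Let $s_0$ be the largest $t\le Q$ with $F_t\ge1/18$. Part (a) gives $w_t\le(9/\sqrt{17})(1+t\phi)$ for $t\le s_0$. Put $M_0=\max_{t\le s_0}w_t$ and $M=\max_tw_t$. Since $81/\sqrt{17}<20$, it suffices to prove that $M\le9M_0$.

Recall that $w\ge0$. Fewer than $1/18$ of the clusters pass exposure time $s_0$, so
\[
0\le\bar w_j\le b:=M_0+M/18 .
\]
For $0\le k\le Q$, define $\alpha_k=c\one'(S^kw-\bar w)$. Then $\alpha_k-\alpha_{k+1}=cw_{Q-k}\ge0$ and $\sum_kp_k\alpha_k=0$, so $\alpha_0\ge0$. Write $\bbE_p$ for averaging over $k$ with weights $p_k$. The normal equations are
\begin{equation}\label{eq:normal}
w_t=\bbE_p(\bar w_{t+k}+\alpha_k\mid k\le Q-t),\qquad1\le t\le Q .
\end{equation}
In particular, $w_{Q-k}\ge\alpha_k$ for $k<Q$. They also give $M\le b+2a$, where $a=\alpha_0/2$. We show that $M\le6b$, which is equivalent to $M\le9M_0$. This is immediate if $a\le M_0$, so suppose that $a>M_0$. Then $\phi>0$ and $1/c=Q+1/\phi\ge Q+1$.

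Let $n$ be the largest $k$ with $\alpha_k\ge a$. Since $\alpha_{Q-s_0}\le c(s_0+1)M_0\le M_0$, we have $n<Q-s_0$. For $k\le n$, we have $\alpha_k-\alpha_{n+1}\ge ca(n+1-k)$. For these $k$, the definition of $\alpha_k$ also gives
\begin{equation}\label{eq:row}
\sum_{t=s_0+1}^{Q-k}(w_t-\bar w_{t+k}-\alpha_k)\ge(s_0+k+1/\phi)\alpha_k-(s_0+1)M_0>ka .
\end{equation}

We claim that $ca(n+1)<b$. Suppose not, and average \eqref{eq:row} conditionally on $k\le n$, writing $\bar k=\bbE_p(k\mid k\le n)$. Each $t\ge Q-n$ contributes zero by \eqref{eq:normal}. For $t<Q-n$, let $\pi_t$ be the conditional probability of $k>n$ given $k\le Q-t$. On $\{n<k\le Q-t\}$, the quantity $\bar w_{t+k}+\alpha_k$ is at most $b+\alpha_{n+1}$. Its conditional mean on $\{k\le n\}$ is at least $\alpha_{n+1}+ca(n+1-\bar k)$. By \eqref{eq:normal}, the contribution of $t$ is therefore
\[
w_t-\bbE_p(\bar w_{t+k}+\alpha_k\mid k\le n)\le\pi_t\{b-ca(n+1-\bar k)\}\le ca\bar k .
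\]
The total is at most $Qca\bar k\le a\bar k$. This contradicts \eqref{eq:row} and proves the claim.

On the other hand, $a<\alpha_0-\alpha_{n+1}\le cM(n+1)$. Together with the claim, this gives $a^2<bM\le b(b+2a)$. Hence $a<(1+\sqrt2)b$, and $M\le b+2a<6b$. \qed

\subsection{Proof of Theorem \ref{thm:exact}}

\paragraph{Part (a).}
Here $(1-\phi)V^{-1}=\Id-c\one\one'$. For $s,t\ge1$, put $n=Q+1-s$ and $m=Q+1-t$. Counting cells in \eqref{eq:form} gives
\[
Q^2\cE_{\Id}(e_s,e_t)=Qn\,1(s=t)-\min(n,m),\qquad Q^2\cE_{\one\one'}(e_s,e_t)=Q\min(n,m)-nm .
\]
Likewise, $Q^2\cE_{\Id}(e_s,e_0)=-(n-1)$ and $\cE_{\one\one'}(e_s,e_0)=0$. In terms of $U_n=Qnw_{Q+1-n}$, the normal equations are
\begin{equation}\label{eq:standard}
U_n-\lambda\sum_{m=1}^Q\min(n,m)\frac{U_m}m+\frac{cn}Q\sum_{m=1}^QU_m=n-1,\qquad1\le n\le Q .
\end{equation}
Use the same equation at $n=0$ and $n=Q+1$ to define $U_0=-1$ and $U_{Q+1}$. Its second differences give \eqref{eq:rec} for $1\le n\le Q$, so $U=bG-H$ for some scalar $b$. The difference between the cases $n=Q+1$ and $n=Q$ gives $\Gamma(U)=1$. Thus $b\,\Gamma(G)=1+\Gamma(H)$.

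If $\Gamma(G)=0$, the left side of \eqref{eq:standard} evaluated at $G$ would be linear in $n$, with zero intercept and zero slope. Then $G$ would be a nonzero solution of the homogeneous normal equations, contradicting positive definiteness.

\paragraph{Part (b).}
Divide \eqref{eq:standard} by $n$ and subtract consecutive cases. For $2\le s\le Q$, this gives
\begin{equation}\label{eq:shape}
Qn(n+1)(w_s-w_{s-1})=\lambda\sum_{m=1}^nU_m-1 .
\end{equation}
By Theorem \ref{thm:sign}, $U_1,\ldots,U_Q\ge0$. The right side is therefore nonincreasing in $s$, and at $s=Q$ it equals $\lambda Qw_Q-1$.

\paragraph{Part (c).}
As $Q\to\infty$, we have $Qc\to1$ and $Q\lambda\to2$. Summing \eqref{eq:rec} once and twice gives
\[
H_{n+1}-H_n=-\lambda\sum_{m=1}^n\frac{H_m}m,\qquad H_n=1-\lambda\sum_{m=1}^{n-1}(n-m)\frac{H_m}m .
\]
So $T_n=\sum_{m=1}^n|H_m|/m$ satisfies $T_n\le(1+\lambda)T_{n-1}+1/n$. Consequently $T_Q=O(\log Q)$ and $|\Gamma(H)|\le(\lambda+c)T_Q\to0$. By \eqref{eq:laguerre} and dominated convergence,
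\begin{align*}
\Gamma(G)&=\sum_{i\ge0}\frac{(-\lambda)^i}{i!}\left\{\binom Qi+\frac cQ\binom{Q+1}{i+2}\right\}
\longrightarrow\sum_{i\ge0}\frac{(-2)^i}{i!}\left\{\frac1{i!}+\frac1{(i+2)!}\right\},\\
\frac1Q\sum_{n=1}^Q\frac{G_n}n&=\frac1Q\sum_{i\ge0}\binom Q{i+1}\frac{(-\lambda)^i}{(i+1)!}
\longrightarrow\sum_{i\ge0}\frac{(-2)^i}{\{(i+1)!\}^2}.
\end{align*}
The first limit is $\mathsf J_0(2\sqrt2)+\mathsf J_2(2\sqrt2)/2=0.04321\ldots$, which is nonzero. The second is $\{1-\mathsf J_0(2\sqrt2)\}/2=0.59827\ldots$. Part (a) now gives the limit of $\sum_sw_s$. It also shows that $Qw_Q=b-1$ stays bounded. Hence $\lambda Qw_Q\to0$, and $w_Q<w_{Q-1}$ for large $Q$ by \eqref{eq:shape}.

\paragraph{Part (d).}
By linearity, the bias is $-\sum_{\ell=1}^Qw_s(\ell)\gamma_\ell$, where $w_s(1)=w_s$. For a cluster with delay $k$, the effect $\gamma_\ell$ occurs at index $k+1-\ell$, and it is observed if and only if $k\ge\ell-1$. Exactly $(n-\ell)_+$ periods, and $(n-\ell+1)_+$ sequences, contain both this effect and exposure time $s$. So the weights $w_s(\ell)$ solve \eqref{eq:standard} with the right side replaced by
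\[
d_n(\ell)=(n-\ell)_++cQ(n-\ell+1)_+-cn(Q-\ell+1).
\]
The entries computed in part (a) show that $\cE_{\Id}-c\,\cE_{\one\one'}$ is Stieltjes. By \eqref{eq:comp}, $w_s(\ell)$ is a nonnegative combination of $d_1(\ell),\ldots,d_Q(\ell)$, with coefficients that do not depend on $\ell$.

Each $d_n$ is convex on $\{1,\ldots,Q+1\}$ and vanishes at $Q+1$. The same is then true of $w_s(\cdot)$, so once $w_s(\ell)$ is nonpositive it remains so. The partial sums $\sum_{i\le\ell}w_s(i)$ therefore attain their minimum at $\ell=1$ or $\ell=Q$. The first equals $w_s$. The last equals one: if all $\gamma_\ell$ and all $\delta(s)$ equal one, the period effects absorb them and $\bbE\{\widehat\delta^{\ETI}(s)\}=0$. Summation by parts, with $\gamma_{Q+1}=0$, gives
\[
\sum_{\ell=1}^Qw_s(\ell)\gamma_\ell=\sum_{\ell=1}^Q(\gamma_\ell-\gamma_{\ell+1})\sum_{i\le\ell}w_s(i)\ge\gamma_1\min(w_s,1).
\]
This proves the theorem. \qed

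\end{document}
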